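\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Two-sided comparison principles for the time-fractional diffusion equations with the Robin boundary conditions and measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear time-fractional diffusion equations with inhomogeneous Robin conditions on a bounded Lipschitz domain of any dimension. All coefficients may depend measurably on space and time, and the lower-order and Robin coefficients may change sign. For non-negative data we prove matching lower and upper bounds for the solution, up to the boundary, with constants independent of the time interval and of the memory kernel. The admissible kernels are exactly those for which positivity holds, and the spatial integrability assumed of the coefficients is optimal in dimensions $d\ge2$. As consequences we obtain strict positivity, a conjecture of Luchko and Yamamoto on monotonicity in the Robin coefficient, and, for the Caputo derivative, two-sided estimates of Aronson type for the Green functions at all times.
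\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain with outward unit normal $\nu$, and let $0<T<\infty$. The subject of this paper is the equation
\begin{equation}\label{eq}
\partial_t\big(k*(u-a)\big)=\operatorname{div}(\cA\nabla u+\beta u)+b\cdot\nabla u+cu+F\quad\text{in }\Omega\times(0,T)
\end{equation}
with the Robin condition
\begin{equation}\label{bc}
(\cA\nabla u+\beta u)\cdot\nu+\sigma u=g\quad\text{on }\partial\Omega\times(0,T).
\end{equation}
Here $a=a(x)$ is the initial value, $(k*v)(t)=\int_0^tk(t-s)v(s)\,ds$, and all functions are real. The kernel $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$, $0<\alpha<1$, gives the Caputo derivative. In general we assume that
\begin{equation}\label{K}
k\in L^1(0,T)\ \text{ is non-negative and non-increasing, and }\ k(0+)=\infty.
\end{equation}
The coefficients are Borel functions of $(x,t)$. We assume that, for some $\max\{d,2\}<p<\infty$, some $0<\kappa\le1\le\Lambda$, and every $t$,
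\begin{equation}\label{C}
\left\{\begin{array}{l}
\cA(x,t)\xi\cdot\xi\ge\kappa|\xi|^2,\quad |\cA(x,t)\xi|\le\Lambda|\xi|,\qquad x\in\Omega,\ \xi\in\R^d,\\[3pt]
\|\beta(t)\|_{L^p(\Omega)}+\|b(t)\|_{L^p(\Omega)}+\|c(t)\|_{L^{p/2}(\Omega)}+\|\sigma(t)\|_{L^{p_*}(\partial\Omega)}\le\Lambda,
\end{array}\right.
\end{equation}
where $p_*=p(d-1)/d$ for $d\ge2$ and $p_*=\infty$ for $d=1$. No symmetry, continuity or further sign condition is imposed.

For parabolic equations, the sharp form of the positivity principle is Aronson's theorem \cite{Ar}: the fundamental solution lies between two Gaussians, even if the coefficients are only measurable in $(x,t)$. Our purpose is to prove its counterpart for \eqref{eq}--\eqref{bc}.

The starting point is the work of Luchko and Yamamoto \cite{LY}. Their main result, Theorem~2 there, says that $u\ge0$ if $a\ge0$ and $F\ge0$. It concerns the Caputo derivative, a smooth domain with $d\le3$, smooth coefficients, $\beta=0$, $g=0$, and time-independent $\cA=\cA^{\top}$ and $\sigma\ge0$. They also showed that $u$ decreases as $\sigma$ increases, provided that $c<0$ and $\sigma\ge\sigma_0>0$, and conjectured that the condition on $c$ can be dropped.

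For Dirichlet conditions, weak maximum principles go back to \cite{Lu} and, with measurable coefficients, to \cite{Z08}. Strict positivity for time-independent operators was studied in \cite{LRY} and recently in \cite{TL}. For measurable $\cA(x,t)$, Zacher \cite{Z13} proved an interior weak Harnack inequality and deduced a strong maximum principle. This was extended in \cite{KRZ} to kernels satisfying certain regularity and scaling conditions. The full Harnack inequality holds for $d=1$ \cite{RZ} but fails for $d\ge2$ \cite{DKSZ}, so the parabolic route from that inequality to kernel estimates is not available. Two-sided estimates of the Green functions were obtained in \cite{CKKW,CKKW2,JK} by subordination of a semigroup, which requires a time-independent spatial operator. For measurable $\cA(x,t)$ and $d=1$, Ignat \cite{Ig} recently obtained the optimal decay of the $L^p$ norms. To our knowledge, two-sided estimates of Aronson type were not known for measurable time-dependent coefficients, either in a domain or in $\R^d$.

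Our main result, Theorem~\ref{main}, replaces the inequality $u\ge0$ by lower and upper bounds of the same form, under \eqref{K} and \eqref{C} alone. For example, for the Caputo derivative, $d\ge3$ and $t\le1$, the Green function for the initial value lies between two expressions
\[
C\,t^{-\alpha}|x-y|^{2-d}\exp\Big(-\lambda\big(|x-y|^2t^{-\alpha}\big)^{1/(2-\alpha)}\Big)
\]
that differ only in the positive constants $C$ and $\lambda$.

In the proof we truncate $k$ and write the solution as a positive average of products of the semigroups generated by the frozen operators. Time-ordered expansions of this kind were developed by Kolokoltsov \cite{Ko}. Our observation is that each product solves a parabolic problem with discontinuous coefficients. It therefore obeys Gaussian bounds that do not depend on the number of factors, and these bounds survive the averaging and the removal of the truncation.

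Section~\ref{s2} treats solvability, and Section~\ref{s3} contains the key lemma. The comparison principles and the sharpness of the hypotheses are proved in Section~\ref{s4}. Section~\ref{s5} gives the explicit estimates for the Caputo derivative, including the case $\Omega=\R^d$. The parabolic estimates that we need are proved in the Appendix.

\section{Well-posedness results}\label{s2}

Let $V=H^1(\Omega)$, and let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$. Unless stated otherwise, $C$ and $\delta$ are positive constants depending only on $\Omega,p,\kappa,\Lambda$, while $C_T$ may also depend on $T$ and $k$. Define $A(t):V\to V'$ by
\[
\langle A(t)u,v\rangle=\fa(t;u,v):=\int_\Omega\big((\cA\nabla u+\beta u)\cdot\nabla v-(b\cdot\nabla u)v-cuv\big)\,dx+\int_{\partial\Omega}\sigma uv\,dS .
\]
For fixed $t$, the trace theorem shows that $w\mapsto\int_{\partial\Omega}\sigma w\,dS$ is bounded on $W^{1,p'}(\Omega)$, where $p'=p/(p-1)$. By the Hahn--Banach theorem,
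\begin{equation}\label{HB}
\int_{\partial\Omega}\sigma w\,dS=\int_\Omega(\zeta\cdot\nabla w+\zeta_0w)\,dx,\qquad \|\zeta\|_{L^p}+\|\zeta_0\|_{L^p}\le C.
\end{equation}
Since $V$ embeds compactly into $L^{2p/(p-2)}(\Omega)$, we can take $w=uv$ with $u,v\in V$. Thus the form is unchanged if $(\beta,b,c,\sigma)$ is replaced by $(\beta+\zeta,b-\zeta,c-\zeta_0,0)$. The inequalities of H\"older and Ehrling now give, with $\omega_0=\omega_0(\Omega,p,\kappa,\Lambda)>0$,
\begin{equation}\label{Gar}
|\fa(t;u,v)|\le C\|u\|_V\|v\|_V,\qquad \fa(t;v,v)\ge\tfrac\kappa2\|v\|_V^2-\omega_0\|v\|^2 .
\end{equation}

Given $a\in L^2(\Omega)$ and $f\in L^2(0,T;V')$, we call $u\in L^2(0,T;V)$ a \emph{solution} if
\begin{equation}\label{weak}
k*(u-a)+1*(Au-f)=0\quad\text{in }V'\text{ for a.e. }t\in(0,T).
\end{equation}
Problem \eqref{eq}--\eqref{bc} with square integrable $F$ and $g$ corresponds to $\langle f,v\rangle=\int_\Omega Fv\,dx+\int_{\partial\Omega}gv\,dS$. The solutions of \cite{LY} satisfy $u-a=J^\alpha(F-Au)$, where $J^\alpha$ is the Riemann--Liouville integral. Applying $J^{1-\alpha}$ shows that they satisfy \eqref{weak}.

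We take $k$ right-continuous and extend it to $(0,\infty)$ as a non-increasing function tending to $0$. In the Caputo case we keep its usual formula. Put
\[
k_n=\min\{k,n\},\qquad \pi_n=-dk_n,\qquad \phi_n(\gamma)=\gamma\int_0^\infty e^{-\gamma t}k_n(t)\,dt=\int_0^\infty(1-e^{-\gamma s})\,\pi_n(ds).
\]
The measure $\pi_n$ has mass $n$ and vanishes near $0$. As $n\to\infty$, we have $\phi_n(\gamma)\uparrow\phi(\gamma):=\int_0^\infty e^{-s}k(s/\gamma)\,ds$, where $\phi(0+)=0$ and $\phi(\infty)=\infty$.

For kernels with a Sonine partner, the next theorem is due to Zacher \cite{Z09}. We give a proof, since the approximation in it is used later.

\begin{theorem}\label{wp}
For $a\in L^2(\Omega)$ and $f\in L^2(0,T;V')$, problem \eqref{weak} has a unique solution $u=u(f,a)$, and
\begin{equation}\label{en}
\|u\|_{L^2(0,T;V)}\le C_T\big(\|a\|+\|f\|_{L^2(0,T;V')}\big).
\end{equation}
\end{theorem}

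\begin{proof}
Let $D_nv=\partial_t(k_n*v)=nv-\pi_n*v$. Since $\pi_n((0,t])+k_n(t)=n$,
\[
D_n(v-a)(t)=\int_{(0,t]}\big(v(t)-v(t-s)\big)\pi_n(ds)+k_n(t)\big(v(t)-a\big).
\]
The inequality $2(y-z,y)\ge\|y\|^2-\|z\|^2$ gives $2(D_n(v-a),v)\ge n\|v\|^2-\pi_n*\|v\|^2-k_n\|a\|^2$. Hence
\begin{equation}\label{acc}
2\int_0^Te^{-\gamma t}(D_n(v-a),v)\,dt\ge\phi_n(\gamma)\Big(\int_0^Te^{-\gamma t}\|v\|^2dt-\frac{\|a\|^2}{\gamma}\Big).
\end{equation}
Fix $\gamma$ such that $\phi_n(\gamma)>2\omega_0$ for all large $n$.

For such $n$, the operators $R_n(t)=(n+A(t))^{-1}:V'\to V$ are bounded uniformly in $t$. They are strongly Borel in $t$, being limits of their Galerkin approximations. The equation $D_n(u_n-a)+Au_n=f$ reads $u_n=R_n(\pi_n*u_n+k_na+f)$. It is solved by
\begin{equation}\label{Gn}
u_n=\cG_n(k_na+f),\qquad \cG_n=\sum_{j\ge0}(R_n\,\pi_n*)^jR_n ,
\end{equation}
where the sum is finite because $\pi_n$ vanishes near $0$. Testing with $e^{-\gamma t}u_n$ and using \eqref{Gar} and \eqref{acc}, we obtain \eqref{en} for $u_n$, uniformly in $n$. Moreover, $k_n*(u_n-a)+1*(Au_n-f)=0$ and $k_n\to k$ in $L^1(0,T)$. So every weak limit point of $(u_n)$ in $L^2(0,T;V)$ is a solution satisfying \eqref{en}.

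For uniqueness, let $u$ be a solution with zero data. Put $v=\chi_\ep*u$, where $\chi_\ep\in C_c^\infty(0,\ep)$ is a mollifier. Then $v\in C^1([0,T];V)$, $v(0)=0$, and
\[
D_nv=k_n*v'\longrightarrow k*v'=-\chi_\ep*Au .
\]
Apply \eqref{acc} to $v$ with $a=0$, and let first $n\to\infty$ and then $\ep\to0$. This gives
\[
\phi(\gamma)\int_0^Te^{-\gamma t}\|u\|^2dt\le-2\int_0^Te^{-\gamma t}\fa(t;u,u)\,dt\le2\omega_0\int_0^Te^{-\gamma t}\|u\|^2dt,
\]
so $u=0$.
\end{proof}

By uniqueness, the whole sequence $u_n$ converges weakly to $u$ in $L^2(0,T;V)$. We write $\cG f=u(f,0)$.

\section{Key lemma}\label{s3}

By a \emph{product of length $r$} we mean an operator on $L^2(\Omega)$ of the form
\[
U=e^{-r_0A_0}e^{-r_1A_1}\cdots e^{-r_jA_j},\qquad r_i>0,\quad r_0+\dots+r_j=r,
\]
where each $A_i$ has time-independent coefficients satisfying \eqref{C}. By \eqref{Gar}, $\|U\|\le e^{\omega_0r}$. We set
\[
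m(U)=(U1,1),\qquad q_\lambda(r,z)=r^{-d/2}e^{-\lambda|z|^2/r}.
\]
More can be said about large times in two special cases.
\begin{itemize}
\item[(N)] \emph{Conservative case.} Either $\fa(t;1,v)=0$ for all $t,v$, or $\fa(t;v,1)=0$ for all $t,v$.
\item[(D)] \emph{Dissipative case.} For some $\ep>0$, either $\fa(t;v,v)\ge\ep\|v\|^2$ for all $t,v$, or else $\beta=0$, $c\le0$, $\sigma\ge0$ and $\fa(t;1,1)\ge\ep$ for all $t$.
\end{itemize}
The following parabolic lemma is proved in the Appendix.

\begin{lemma}\label{par}
There is $C_0\ge1$, depending only on $\Omega,p,\kappa,\Lambda$, such that every product $U$ of length $r$ has an integral kernel satisfying, almost everywhere,
\begin{align}
C_0^{-1}q_{C_0}(r,x-y)&\le U(x,y)\le C_0\,q_{1/C_0}(r,x-y),&& r\le1,\label{short}\\
C_0^{-1}m(U)&\le U(x,y)\le C_0\,m(U),&& r>1.\label{long}
\end{align}
Furthermore, with $\omega_\pm=\pm C_0$,
\begin{equation}\label{mass}
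C_0^{-1}e^{\omega_-r}\le m(U)\le C_0e^{\omega_+r},\qquad r>1.
\end{equation}
If all $A_i$ are among the operators $A(t)$, one can take $\omega_\pm=0$ in case {\rm(N)}, and $\omega_+<0$, depending also on $\ep$, in case {\rm(D)}.
\end{lemma}

The probability measures
\[
\mu^n_r=e^{-nr}\sum_{j\ge0}\frac{r^j}{j!}\pi_n^{*j},\qquad r>0,
\]
have Laplace transforms $e^{-r\phi_n}$. Hence they converge weakly to probability measures $\mu_r$ on $[0,\infty)$ with Laplace transforms $e^{-r\phi}$. The $\mu_r$ are the laws of the driftless subordinator with L\'evy measure $-dk$. As this measure is infinite, each $\mu_r$ has support $[0,\infty)$ \cite[Theorem 24.10]{Sa}. Also,
\begin{equation}\label{tail}
\mu_r([0,T]),\ \mu^n_r([0,T])\le e^{\gamma T-r\phi_n(\gamma)}\qquad\text{for every }\gamma>0.
\end{equation}
Since $\phi(\infty)=\infty$, any prescribed exponential decay in $r$ holds in \eqref{tail} uniformly for large $n$. In particular, the measures
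\[
\ell_\pm=\int_1^\infty e^{\omega_\pm r}\mu_r\,dr
\]
are finite on $[0,T]$.

For a measurable family $h=(h_t)_{0<t<T}$ of finite non-negative measures on $\overline\Omega$, define
\begin{equation}\label{H}
\bar h(t)=h_t(\overline\Omega),\qquad
\cH_\lambda h(x,t)=\int_0^1\!\int_{[0,t)}\int_{\overline\Omega}q_\lambda(r,x-y)\,h_{t-s}(dy)\,\mu_r(ds)\,dr .
\end{equation}
A function $F$ is identified with the family $F(y,t)\,dy$. The operator $\cH_\lambda$ does not involve the coefficients of the equation.

\begin{lemma}[Transfer of the Gaussian bounds]\label{key}
There is a linear operator $\cM$, bounded on $L^1(0,T)$ and on $L^2(0,T)$, such that
\begin{equation}\label{M}
C_0^{-1}\,\ell_-*\theta\le\cM\theta\le C_0\,\ell_+*\theta\qquad\text{for }0\le\theta\in L^1(0,T),
\end{equation}
and, for every non-negative $F\in C_c(\Omega\times(0,T))$,
\begin{equation}\label{keyest}
C_0^{-1}\big(\cH_{C_0}F+\cM\bar F\big)\le\cG F\le C_0\big(\cH_{1/C_0}F+\cM\bar F\big)\quad\text{a.e.}
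\end{equation}
Moreover, for large $n$ the operators $\cG_n$ are uniformly bounded in the norm of $L^1(0,T;L^2(\Omega))$.
\end{lemma}

\begin{proof}
Insert $R_n(t)=\int_0^\infty e^{-nr}e^{-rA(t)}dr$ into \eqref{Gn}. For $F\in L^2(0,T;L^2(\Omega))$ and a.e.\ $t$ we get
\begin{equation}\label{path}
\cG_nF(t)=\int_{\{s<t\}}U_t\,F(t-s)\,dP_n .
\end{equation}
Here $P_n$ is the measure on the disjoint union of the sets $(0,\infty)^{j+1}\times(0,\infty)^j$, $j\ge0$, given on the $j$-th set by
\[
dP_n=e^{-nr}\,dr_0\cdots dr_j\,\pi_n(ds_1)\cdots\pi_n(ds_j),\qquad r=r_0+\dots+r_j,\quad s=s_1+\dots+s_j,
\]
and
\[
U_t=e^{-r_0A(t)}e^{-r_1A(t-s_1)}\cdots e^{-r_jA(t-s_1-\dots-s_j)}
\]
is a product of length $r$. The integrand is Borel, because the semigroups are strong limits of powers of the resolvents.

The image of $dr_0\cdots dr_j$ under summation is $r^j\,dr/j!$. Consequently,
\begin{equation}\label{image}
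\text{the image of $P_n$ under the map to $(r,s)$ is }\ \mu^n_r(ds)\,dr .
\end{equation}
In particular, $\|\cG_nF(t)\|\le\int_0^\infty e^{\omega_0r}(\mu_r^n*\|F\|)(t)\,dr$. By \eqref{tail}, this proves the last assertion of the lemma.

Now define
\[
\cM_n\theta(t)=\int_{\{s<t,\ r>1\}}m(U_t)\,\theta(t-s)\,dP_n ,
\]
and let $\cH^n_\lambda$ and $\ell^n_\pm$ be defined with $\mu^n_r$ in place of $\mu_r$. By \eqref{mass} and \eqref{image}, inequality \eqref{M} holds for $\cM_n$ and $\ell^n_\pm$. In \eqref{path}, apply \eqref{short} on $\{r\le1\}$ and \eqref{long} on $\{r>1\}$. By \eqref{image}, this gives \eqref{keyest} for $\cG_n$, $\cH^n_\lambda$ and $\cM_n$.

It remains to let $n\to\infty$. By \eqref{tail}, the $\cM_n$ are uniformly bounded on $L^2(0,T)$. Hence a subsequence converges to some $\cM$ in the weak operator topology. For $\theta\in C_c(0,T)$, the weak convergence $\mu^n_r\to\mu_r$, together with \eqref{tail} and dominated convergence, gives $\ell^n_\pm*\theta\to\ell_\pm*\theta$ pointwise and boundedly. So \eqref{M} holds for non-negative $\theta\in C_c(0,T)$. It follows that $\cM$ extends boundedly to $L^1(0,T)$, and \eqref{M} extends by density.

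For $F\in C_c(\Omega\times(0,T))$, extended by zero, the function $s\mapsto\int_\Omega q_\lambda(r,x-y)F(y,t-s)\,dy$ is continuous and bounded uniformly in $r,x,t$. Therefore $\cH^n_\lambda F\to\cH_\lambda F$ pointwise and boundedly. Since $\cG_nF\to\cG F$ weakly, \eqref{keyest} follows.
\end{proof}

\section{Comparison principles}\label{s4}

The data enter our estimates only through
\[
h(t)=k(t)a+f(t)\in V'.
\]
We write $h\ge0$ if, for a.e.\ $t$, $\langle h(t),v\rangle\ge0$ for all non-negative $v\in V$. In that case $|\langle h(t),v\rangle|\le\langle h(t),1\rangle\|v\|_{L^\infty}$. Hence $h(t)$ acts on Lipschitz functions as a finite non-negative measure $h_t$ on $\overline\Omega$, and $\bar h\in L^1(0,T)$. For \eqref{eq}--\eqref{bc},
\[
h_t=\big(k(t)a+F(\cdot,t)\big)\,dx+g(\cdot,t)\,dS ,
\]
so $h\ge0$ whenever $a,F,g\ge0$.

\begin{theorem}\label{main}
Assume \eqref{K} and \eqref{C}. Let $a\in L^2(\Omega)$ and $f\in L^2(0,T;V')$ be such that $h\ge0$. Then $u=u(f,a)$ satisfies
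\begin{equation}\label{two}
C_0^{-1}\big(\cH_{C_0}h+\cM\bar h\big)\le u\le C_0\big(\cH_{1/C_0}h+\cM\bar h\big)\quad\text{a.e. in }\Omega\times(0,T).
\end{equation}
Here $\cH_\lambda$ is given by \eqref{H}. The operator $\cM$ acts in $t$ only, does not depend on the data, and obeys \eqref{M}. The constant $C_0$ depends only on $\Omega,p,\kappa,\Lambda$, and not on $T$ or $k$.
\end{theorem}

Since the left-hand side is non-negative, this contains Theorem~2 of \cite{LY}. Applied to a difference of two solutions, it bounds their gap from both sides. Before the proof, we derive strict positivity up to the boundary and show that the condition $p>d$ is needed.

\begin{corollary}\label{strict}
Under the assumptions of Theorem~\ref{main}, let $t_*=\sup\{t\in[0,T]:\int_0^t\bar h=0\}$. Then $u=0$ a.e.\ in $\Omega\times(0,t_*)$, and
\[
\essinf_{\Omega}u(\cdot,t)>0\qquad\text{for a.e. }t\in(t_*,T).
\]
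Suppose in addition that $k*k^\sharp=1$ on $(0,T)$ for some $k^\sharp\in L^1(0,T)$, as in the Caputo case. Then $\essinf_{\Omega\times(t_1,T)}u>0$ for every $t_1\in(t_*,T)$.
\end{corollary}

\begin{proof}
The first assertion follows from the upper bounds in \eqref{two} and \eqref{M}. The lower bound gives $u\ge\delta\,\ell*\bar h$, where $\ell=\int_{1/2}^1\mu_r\,dr$ has support $[0,\infty)$. Let $E=\{\bar h>0\}$ and $E_0=\{t\in(t_*,T):\ell*\bar h(t)=0\}$. Then
\[
\int_{[0,\infty)}|E_0\cap(E+s)|\,\ell(ds)=\int_{E_0}\ell*1_E\,dt=0 .
\]
The first integrand is continuous in $s$, so it vanishes for all $s\ge0$. Integration in $s$ gives $\int_{E_0}|E\cap(0,t)|\,dt=0$. Since $|E\cap(0,t)|>0$ for $t>t_*$, we conclude that $|E_0|=0$.

For the last assertion, let $L=\int_0^\infty\mu_r\,dr$. Laplace transforms show that $k*L=1$. Hence $1*L=1*k^\sharp$ on $(0,T)$, so $L$ has an integrable density there, and so does $\ell\le L$. Now $u$ also solves the problem with $c-1$ in place of $c$ and $f+u$ in place of $f$. Theorem~\ref{main} for that problem gives
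\[
u\ge\delta\,\ell*\min\{\bar u,1\}.
\]
The right-hand side is continuous on $[0,T]$. It is positive on $(t_*,T]$, because $\bar u>0$ a.e.\ on $(t_*,T)$ and $0$ is in the support of $\ell$.
\end{proof}

\begin{example}
Let $d\ge2$, $\Omega=\{|x|<1/e\}$ and $\varphi(x)=1/\log(1/|x|)$. Then $\varphi\in V$. Take $\cA=I$, $\beta=b=0$, $\sigma=-e$, and
\[
c=-\frac{\Delta\varphi}{\varphi}=-\frac{(d-2)\varphi+2\varphi^2}{|x|^2}\in L^{d/2}(\Omega).
\]
The function $u(x,t)=\varphi(x)$ is a solution with $a=\varphi>0$ and $f=0$, but $\essinf_\Omega u(\cdot,t)=0$ for every $t$. Thus Corollary~\ref{strict}, and with it Theorem~\ref{main}, fails for $p=d$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{main}]
Fix a non-negative $\psi\in C_c(\Omega\times(0,T))$.

\medskip\noindent
I. First part of the proof: a duality identity.

\medskip
The operators $\cG_n$ and $\cG$ map $L^2(0,T;V')$ to $L^2(0,T;V)$, and so do their adjoints. Put $w_n=\cG_n^*\psi$ and $w=\cG^*\psi$. Since $\cG_n\to\cG$ in the weak operator topology, $w_n\to w$ weakly in $L^2(0,T;V)$. By the last assertion of Lemma~\ref{key}, $(w_n)$ is bounded in $L^\infty(0,T;L^2(\Omega))$, so it also converges weakly-$*$ in that space. By \eqref{Gn},
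\[
\int_0^T(u_n,\psi)\,dt=\int_0^T\langle k_na+f,w_n\rangle\,dt .
\]
As $k_na\to ka$ in $L^1(0,T;L^2(\Omega))$, we obtain
\begin{equation}\label{dual}
\int_0^T(u,\psi)\,dt=\int_0^T\langle h(t),w(t)\rangle\,dt .
\end{equation}
The sign of $h$ has not been used so far.

\medskip\noindent
II. Second part of the proof: estimates for the adjoint solution.

\medskip
Extend $\psi$ by zero, and set
\[
W_\lambda(y,t)=\int_0^1\!\int_{[0,\infty)}\int_\Omega q_\lambda(r,x-y)\psi(x,t+s)\,dx\,\mu_r(ds)\,dr+(\cM^*\bar\psi)(t).
\]
This function is bounded and, by dominated convergence, continuous in $y\in\overline\Omega$. Multiply \eqref{keyest} by $\psi$ and integrate. Since $F\ge0$ is arbitrary,
\[
C_0^{-1}W_{C_0}\le w\le C_0W_{1/C_0}\quad\text{a.e. in }\Omega\times(0,T).
\]
Now suppose that $v\in V$, $W\in C(\overline\Omega)$ and $v\le W$ a.e. Approximating $W$ uniformly from above by Lipschitz functions and using $h\ge0$, we get $\langle h(t),v\rangle\le\int_{\overline\Omega}W\,dh_t$. The same holds with both inequalities reversed. Therefore \eqref{dual} gives
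\[
C_0^{-1}\int_0^T\!\!\int_{\overline\Omega}W_{C_0}\,dh_t\,dt\le\int_0^T(u,\psi)\,dt\le C_0\int_0^T\!\!\int_{\overline\Omega}W_{1/C_0}\,dh_t\,dt .
\]
By Tonelli's theorem, $\int_0^T\int_{\overline\Omega}W_\lambda\,dh_t\,dt=\int_0^T\int_\Omega\psi\,(\cH_\lambda h+\cM\bar h)\,dx\,dt$. As $\psi\ge0$ is arbitrary, \eqref{two} follows.
\end{proof}

We turn to comparison with respect to the coefficients. The next theorem removes the conditions $c<0$ and $\sigma\ge\sigma_0>0$ from \cite[Theorem 3(ii)]{LY}, and so proves the conjecture stated there. It also identifies when the inequality is strict.

\begin{theorem}\label{coef}
Let $u_1$ and $u_2$ be solutions with the same $k,\cA,\beta,b$ and the same data, for which $h\ge0$. Let their remaining coefficients $(c_1,\sigma_1)$ and $(c_2,\sigma_2)$ satisfy \eqref{C}, with $c_1\ge c_2$ and $\sigma_1\le\sigma_2$. Then $u_1\ge u_2$ a.e.

More precisely, let $t^*$ be the largest $t\in[t_*,T]$ such that $c_1=c_2$ a.e.\ in $\Omega\times(t_*,t)$ and $\sigma_1=\sigma_2$ a.e.\ on $\partial\Omega\times(t_*,t)$. Then $u_1=u_2$ a.e.\ in $\Omega\times(0,t^*)$, and $\essinf_\Omega(u_1-u_2)(\cdot,t)>0$ for a.e.\ $t\in(t^*,T)$.
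\end{theorem}

\begin{proof}
The difference $u_1-u_2$ solves the problem with coefficients $(c_1,\sigma_1)$, zero initial value, and the source $\tilde f$ given by
\[
\langle\tilde f,v\rangle=\int_\Omega(c_1-c_2)u_2v\,dx+\int_{\partial\Omega}(\sigma_2-\sigma_1)u_2v\,dS .
\]
By \eqref{Gar}, $\tilde f\in L^2(0,T;V')$. By Corollary~\ref{strict}, $u_2(t)$ and its trace vanish for a.e.\ $t<t_*$ and have a positive lower bound for a.e.\ $t>t_*$. Hence $\tilde f\ge0$, and $t^*$ is the largest $t$ for which $\int_0^t\langle\tilde f,1\rangle=0$. Now apply Corollary~\ref{strict} to $u_1-u_2$.
\end{proof}

Finally, no part of \eqref{K} can be dropped, even if one asks only for non-negativity. The argument is in the spirit of the theory of completely positive kernels \cite{CN}.

\begin{proposition}
Let $k\in L^1(0,T)$ be arbitrary, and let $\cA=I$, $\beta=b=0$, $\sigma=g=0$. Suppose that, for every bounded $c$, every solution of \eqref{eq}--\eqref{bc} with $a\ge0$ and $F\ge0$ is non-negative. Then $k$ agrees a.e.\ with a function satisfying \eqref{K}.
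\end{proposition}

\begin{proof}
A function $v\in C^1[0,T]$, regarded as constant in $x$, is a solution with $a=v(0)$ and $F=k*v'-cv$. The function $k*v'$ is continuous. We claim that
\[
0<t_1<T,\quad v\ge0\text{ on }[0,t_1],\quad v(t_1)=0\qquad\Longrightarrow\qquad(k*v')(t_1)\le0.
\]
Suppose not. Add a small positive multiple of $t_1-t$ to $v$ and modify the result on $(t_1,T]$. In this way we arrange that $v>0$ on $[0,t_1)$, $v<0$ on $(t_1,T]$, and $k*v'>0$ on an open interval around $t_1$. Put $c=0$ on that interval and $c=(k*v')/v$ elsewhere. Then $c$ is bounded, $a>0$ and $F\ge0$, although $v$ changes sign. This contradiction proves the claim.

With $v(t)=w(t_1-t)$, the claim says that $\int_0^{t_1}kw'\,ds\ge0$ for all non-negative $w\in C^1[0,t_1]$ with $w(0)=0$. Compactly supported $w$ show that $k$ is non-increasing, and non-decreasing $w$ show that $k\ge0$. If $k$ were bounded by a constant $K$, then $v=-t$ and $c=K$ would give $a=0$ and $F=Kt-\int_0^tk\ge0$, which is again a contradiction.
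\end{proof}

\section{Estimates of the Green functions}\label{s5}

In this section $k(t)=t^{-\alpha}/\Gamma(1-\alpha)$ with $0<\alpha<1$. Constants may depend on $\alpha$, and in case (D) on $\ep$, but not on $T$. The notation $X\asymp X'$ means $C^{-1}X'\le X\le CX'$. For $j=1,2$, set
\[
\Phi_i(z)=\begin{cases}1,&i<0,\\ \log(e+1/z),&i=0,\\ 1+z^{-i},&i>0,\end{cases}
\qquad
\Psi_{j,\lambda}(\tau,\rho)=\tau^{-\frac{\alpha d}2}\,\Phi_{d-2j}\Big(\frac{\rho}{\tau^{\alpha/2}}\Big)\exp\Big(-\lambda\Big(\frac{\rho^2}{\tau^\alpha}\Big)^{\frac1{2-\alpha}}\Big).
\]

\begin{theorem}\label{green}
Assume \eqref{C}. There are measurable functions $Z$ and $Y$ such that the solution of \eqref{eq}--\eqref{bc} with square integrable $a,F$ and $g=0$ is
\begin{equation}\label{rep}
u(x,t)=\int_\Omega Z(x,t;y)a(y)\,dy+\int_0^t\!\!\int_\Omega Y(x,t;y,s)F(y,s)\,dy\,ds .
\end{equation}
Write $G_1=Z$ with $\tau=t$, and $G_2=(t-s)^{1-\alpha}Y$ with $\tau=t-s$. Let $\rho=|x-y|$. For $j=1,2$, the following statements hold almost everywhere.
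\begin{itemize}
\item[(i)] If $\tau\le1$, then $C^{-1}\Psi_{j,C}(\tau,\rho)\le G_j\le C\,\Psi_{j,1/C}(\tau,\rho)$.
\item[(ii)] If $\tau>1$, then
\[
G_j\asymp\overline G_j+\tau^{-j\alpha}\Phi_{d-2j}(\rho),\qquad\text{where }\ \overline G_j=\int_\Omega\!\int_\Omega G_j\,dx\,dy .
\]
In case {\rm(N)}, $\overline G_j\asymp1$. In case {\rm(D)}, $\overline G_j\asymp\tau^{-j\alpha}$.
\item[(iii)] If $\Omega$ is replaced by $\R^d$ and $\beta=b=0$, $c=0$, then \eqref{rep} remains valid, and the bounds in {\rm(i)} hold for all $\tau>0$ with $C=C(d,\alpha,\kappa,\Lambda)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $M_\alpha$ be the Mainardi function. We use the following facts \cite[Appendix F]{Ma}. The measure $\mu_r$ is the one-sided stable law, with density $\eta_r$, and
\[
\eta_r(\tau)=\alpha r\tau^{-1-\alpha}M_\alpha(r\tau^{-\alpha}),\qquad (\eta_r*k)(\tau)=\tau^{-\alpha}M_\alpha(r\tau^{-\alpha}).
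\]
The function $M_\alpha$ is continuous and positive on $[0,\infty)$, and its asymptotics at infinity give
\begin{equation}\label{Mai}
C^{-1}\exp\big(-Cz^{1/(1-\alpha)}\big)\le M_\alpha(z)\le C\exp\big(-C^{-1}z^{1/(1-\alpha)}\big).
\end{equation}

Thus $\cH_\lambda$ and $\ell_\pm*$ are integral operators. Inequality \eqref{keyest} extends by density to all non-negative $F\in L^2$. A positive operator on $L^2$ that is dominated by an integral operator is itself an integral operator, and inequalities between such operators pass to their kernels a.e.\ \cite{Sch}. Hence $\cM$ and $\cG$ have kernels $m(t,s)$ and $Y$, which vanish for $s>t$. By \eqref{dual}, formula \eqref{rep} holds with $Z(x,t;y)=\int_0^tY(x,t;y,s)k(s)\,ds$.

Put
\[
N_j(r)=\tau^{-j\alpha}r^{j-1}M_\alpha(r\tau^{-\alpha}),\qquad m_1=\int_0^tm(t,s)k(s)\,ds,\qquad m_2=\tau^{1-\alpha}m(t,s).
\]
Then \eqref{keyest} and \eqref{M} give
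\begin{gather}
C^{-1}\Big(\int_0^1q_{C_0}(r,\rho)N_j\,dr+m_j\Big)\le G_j\le C\Big(\int_0^1q_{1/C_0}(r,\rho)N_j\,dr+m_j\Big),\label{G}\\
C^{-1}\int_1^\infty e^{\omega_-r}N_j\,dr\le m_j\le C\int_1^\infty e^{\omega_+r}N_j\,dr .\label{mj}
\end{gather}
We also use that, for fixed $\lambda>0$ and for $z_0$ in a bounded subset of $(0,\infty)$,
\begin{equation}\label{el}
\int_0^1z^{j-1-d/2}e^{-\lambda z_0^2/z}dz=z_0^{2j-d}\int_{z_0^2}^\infty\xi^{d/2-j-1}e^{-\lambda\xi}d\xi\asymp\Phi_{d-2j}(z_0).
\end{equation}

(i) For $r\ge1$ and $\rho\le\operatorname{diam}\Omega$ we have $\delta e^{-dr}\le q_\lambda(r,\rho)\le1$ when $\lambda\le C_0$. By \eqref{G} and \eqref{mj}, $G_j$ therefore lies between constant multiples of
\[
\int_0^\infty e^{-Cr}q_{C_0}N_j\,dr\qquad\text{and}\qquad\int_0^\infty e^{Cr}q_{1/C_0}N_j\,dr .
\]
Substitute $r=\tau^\alpha z$. Since $r\le z$ and $1/(1-\alpha)>1$, the factors $e^{\pm Cr}$ can be absorbed in \eqref{Mai}. So $G_j$ lies between constant multiples of $\tau^{-\alpha d/2}I_\lambda$ for two values of $\lambda>0$, where
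\[
I_\lambda=\int_0^\infty z^{j-1-d/2}e^{-\lambda S(z)}dz,\qquad S(z)=\frac{z_0^2}{z}+z^{1/(1-\alpha)},\qquad z_0=\rho\tau^{-\alpha/2}.
\]
If $z_0\le1$, then $I_\lambda\asymp\Phi_{d-2j}(z_0)$ by \eqref{el}.

If $z_0>1$, then $\Phi_{d-2j}(z_0)\asymp1$. Put $\Theta=z_0^{2/(2-\alpha)}$. Considering $z\le\Theta^{1-\alpha}$ and $z\ge\Theta^{1-\alpha}$ separately shows that $S\ge\Theta$. Hence $2S(z)\ge\Theta+z^{-1}+z^{1/(1-\alpha)}$, which gives $I_\lambda\le Ce^{-\lambda\Theta/2}$. On $[\Theta^{1-\alpha},2\Theta^{1-\alpha}]$ we have $S\le C\Theta$, and integration over this interval gives $I_\lambda\ge\delta e^{-C\Theta}$. This proves (i).

(ii) For $r\le1<\tau$ we have $N_j(r)\asymp\tau^{-j\alpha}r^{j-1}$. By \eqref{G} and \eqref{el},
\[
G_j\asymp\tau^{-j\alpha}\Phi_{d-2j}(\rho)+m_j .
\]
Integration in $x$ and $y$ gives $\overline G_j\asymp\tau^{-j\alpha}+m_j$. Since $\Phi_{d-2j}\ge1$, the first assertion follows. In case (N), \eqref{mj} gives $m_j\asymp\int_{\tau^{-\alpha}}^\infty z^{j-1}M_\alpha(z)\,dz\asymp1$. In case (D), it gives $m_j\le C\tau^{-j\alpha}$, because $\omega_+<0$ and $M_\alpha$ is bounded.

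(iii) Here \eqref{Gar} is immediate, and Theorem~\ref{wp} and identity \eqref{dual} hold with the same proofs. Aronson's theorem \cite[Theorem 7]{Ar} gives the bounds \eqref{short} for the fundamental solution of $\partial_r-\operatorname{div}(\cA(x,r)\nabla)$ on $\R^d$, with measurable $\cA$ and a constant depending only on $d,\kappa,\Lambda$. By scaling, they hold for all $r>0$. Every product is an evolution operator of such an equation. The proof of Lemma~\ref{key} therefore gives \eqref{keyest} with $\cM=0$ and with $\int_0^\infty dr$ in place of $\int_0^1dr$ in \eqref{H}. The computation in (i), now without the factors $e^{\pm Cr}$, applies for every $\tau>0$.
\end{proof}

In the setting of (iii) with $F=0$, Minkowski's inequality gives
\[
\|u(t)\|_{L^\varrho}\le C_\varrho\,t^{-\frac{\alpha d}2(1-\frac1\varrho)}\|a\|_{L^1}
\]
for $1\le\varrho\le\infty$ if $d=1$, and for $1\le\varrho<d/(d-2)$ if $d\ge2$. This extends the estimate of \cite{Ig}, in the case without lower-order terms, to all dimensions.

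We have not treated lower-order coefficients whose spatial norms are unbounded in time. For these, the admissible time integrability should depend on $k$.

\section{Appendix}

We prove Lemma~\ref{par}. Related Gaussian bounds under Neumann and Robin conditions can be found in \cite{Dan,CK,ChK}. The methods below are classical, namely reflection, Moser's chaining argument and Davies' exponential weights \cite{Dav}. We give the details because we need uniform constants under \eqref{C} alone.

The class of admissible operators $A_i$ contains the Neumann Laplacian and is closed under taking adjoints. Their semigroups preserve positivity, since $\fa(v^+,v^-)=0$. By a \emph{trajectory} we mean a function $v(r)$, $r\ge0$, obtained by applying finitely many of these semigroups in succession to a non-negative $v(0)\in L^2(\Omega)$, the last one running forever. If the first factors make up a product $U$ of length $r$, then $v(r)=Uv(0)$.

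\medskip\noindent
I. First part of the proof: a Harnack inequality up to the boundary.

\medskip
We use the interior Harnack inequality of Aronson and Serrin \cite{AS} in the following form. Let $v\ge0$ be a weak solution of
\[
\partial_rv=\operatorname{div}(\cA\nabla v+\beta v)+b\cdot\nabla v+cv\quad\text{in }B(z,3R)\times(r-2R^2,r+R^2),\qquad R\le1,
\]
where the coefficients are measurable and satisfy the bounds \eqref{C} on the ball, uniformly in time. Then $v$ is continuous, and $v(y,r-R^2)\le Cv(x,r)$ for $x,y\in B(z,R)$, with $C=C(d,p,\kappa,\Lambda)$.

Apply \eqref{HB} to each factor of a trajectory. This shows that the trajectory solves an equation of the above type in $\Omega$, with zero conormal flux and with $\Lambda$ replaced by $C$. Near a boundary point, $\Omega$ is the region above a Lipschitz graph $x_d=\varphi(x')$. The map $(x',x_d)\mapsto(x',x_d-\varphi(x'))$ is bi-Lipschitz with Jacobian $1$, so it preserves the form of the equation and, up to constants, the bounds.

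In the new coordinates, let $J$ be the reflection in $\{x_d=0\}$. Extend $v$ and $c$ evenly, $\cA$ by $J\cA(Jx)J$, and the two vector fields by $J\beta(Jx)$ and $Jb(Jx)$. The extension of $v$ is a weak solution across $\{x_d=0\}$, as is seen by using test functions $\psi+\psi\circ J$ in the half-space. A finite covering of $\partial\Omega$ now shows that $v$ is continuous on $\overline\Omega\times(0,\infty)$ and that, for some $R_0=R_0(\Omega)>0$,
\[
v(y,r-R^2)\le Cv(x,r)\qquad\text{if }x,y\in\overline\Omega,\quad|x-y|\le\delta R,\quad R\le R_0,\quad r>2R^2 .
\]
Any $x,y\in\overline\Omega$ can be joined in $\overline\Omega$ by a path of length at most $C|x-y|$. For $r\le1$, divide this path and the interval $[r,2r]$ into $N$ equal parts. With $R^2=r/N$, the last inequality applies at each step once $N\ge C(1+|x-y|^2/r)$. Hence every trajectory satisfies
\begin{equation}\label{Har}
v(y,r)\le Ce^{C|x-y|^2/r}\,v(x,2r),\qquad x,y\in\overline\Omega,\quad0<r\le1 .
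\end{equation}

\medskip\noindent
II. Second part of the proof: products of length $r\le1$.

\medskip
Let $\xi\in\R^d$ and $E(x)=e^{\xi\cdot x}$. Expanding the form and using \eqref{Gar}, we get
\[
\fa(E^{-1}w,Ew)\ge\fa(w,w)-C|\xi|\,\|w\|_V\|w\|-C|\xi|^2\|w\|^2\ge-C(1+|\xi|^2)\|w\|^2 .
\]
Thus $\|Ev(2r)\|\le e^{C(1+|\xi|^2)r}\|Ev(0)\|$ for every trajectory. By \eqref{Har},
\[
E(x)v(x,r)\le Ce^{|\xi|\sqrt r}E(z)v(z,2r)\qquad\text{for }z\in\Omega\cap B(x,\sqrt r),
\]
and this set has measure at least $\delta r^{d/2}$. Taking the quadratic mean over $z$ gives
\[
\|EUE^{-1}\|_{L^2\to L^\infty}\le Cr^{-d/4}e^{C|\xi|^2r}.
\]
The same holds for $U^*$. Splitting $U$ into two products of length $r/2$, we obtain the bound $Cr^{-d/2}e^{C|\xi|^2r}$ for the norm of $EUE^{-1}$ from $L^1$ to $L^\infty$. So $U$ has a kernel, and
\[
0\le U(x,y)\le Cr^{-d/2}\exp\big(C|\xi|^2r-\xi\cdot(x-y)\big)\quad\text{a.e.}
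\]
Minimizing over rational $\xi$ proves the upper bound in \eqref{short}.

For the lower bound, first consider the trajectory that starts at $1$, follows the Neumann heat semigroup on $[0,r]$, and then follows the factors of $U$. It has $v(r)=1$ and $v(2r)=U1$. By \eqref{Har}, $U1\ge\delta$. Likewise $U^*1\ge\delta$.

Next fix $y_0\in\Omega$. Let $v$ be a trajectory following $U$, where $v(0)$ is supported in $B(y_0,\sqrt r)$ and has integral $1$. The bound just proved, applied to the first half of $U$, gives $\int_\Omega v(r/2)\,dx\ge\delta$. By the upper bound, the integral of $v(r/2)$ outside $B(y_0,K\sqrt r)$ is at most $\delta/2$, if $K=K(\Omega,p,\kappa,\Lambda)$ is large. So there is $z\in\Omega\cap B(y_0,K\sqrt r)$ with $v(z,r/2)\ge C^{-1}r^{-d/2}$. By \eqref{Har},
\[
v(x,r)\ge C^{-1}r^{-d/2}e^{-C|x-y_0|^2/r}.
\]
Since $v(0)$ was arbitrary, $U(x,y)$ has the same lower bound for a.e.\ $x\in\Omega$ and $y\in\Omega\cap B(y_0,\sqrt r)$. For such $y$ we have $|x-y_0|^2\le2|x-y|^2+2r$. This proves the lower bound in \eqref{short}.

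\medskip\noindent
III. Third part of the proof: products of length $r>1$.

\medskip
By \eqref{short}, the kernel of a product with length in $[1/2,1]$ lies between two positive constants. Write $U=U_1U_2U_3$, where $U_1$ and $U_3$ have length $1/2$. Then $U(x,y)$ is comparable with $m(U_2)$. Integration in $x$ and $y$ shows that $m(U)$ is comparable with $m(U_2)$ as well, which gives \eqref{long}. Splitting $U$ into $\lceil r\rceil$ products of equal length gives \eqref{mass}, after enlarging $C_0$.

In case (N), either $U1=1$ or $U^*1=1$, so $m(U)=|\Omega|$. Under the first alternative in (D), $\|U\|\le e^{-\ep r}$, so $m(U)\le|\Omega|e^{-\ep r}$. Under the second, let $v$ be the trajectory that starts at $1$ and follows the factors of $U^*$, so that $m(U)=(v(r),1)$. For a.e.\ $s\in(0,r)$,
\[
\frac d{ds}(v(s),1)=\int_\Omega cv\,dx-\int_{\partial\Omega}\sigma v\,dS\le-\ep\min_{\overline\Omega}v(s)\le0 ,
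\]
with the coefficients of the factor acting at time $s$. For $s\ge1$, \eqref{short} gives $\min v(s)\ge\delta\,(v(s-1),1)\ge\delta\,(v(s),1)$. Therefore $m(U)\le|\Omega|e^{-\delta\ep(r-1)}$, and we can take $\omega_+=-\min\{1,\delta\ep\}$. This completes the proof of Lemma~\ref{par}. \qed

\end{document}
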